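\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,lmodern,microtype}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{conjecture}{WPI Conjecture}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Gram}{Gram}
\DeclareMathOperator{\Cov}{Cov}
\title[Deletion principle and the Wishart product inequality]
{A deletion principle with an application to the Wishart product inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60E15; Secondary 31B05, 62H10}
\keywords{Wishart product inequality, Bartlett decomposition,
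Chebyshev's inequality, spherical means}

\begin{document}
\begin{abstract}
This paper gives a short elementary proof of the real Wishart product
inequality, including the endpoint shape, singular covariances and the
equality cases. The ratio of the joint moment to the product of the marginal
moments is shown not to increase when one row and the matching column are
deleted. In Bartlett coordinates, this reduces to Chebyshev's covariance
inequality for at most two independent real variables.
\end{abstract}
\maketitle

\section{Introduction}
Our aim is to derive the product inequality for disjoint principal minors of a
real Wishart matrix from three classical facts: Bartlett's decomposition,
Chebyshev's covariance inequality and the growth of the spherical means of a
subharmonic function. The idea is to remove one index at a time instead of a
whole block. Each step then requires monotonicity only in real variables.

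The problem was posed by Genest, Ouimet and Richards as a matrix analogue of
the Gaussian product inequality.

\begin{conjecture}[{\cite[Conjecture~1.1]{GOR2024}}]
Suppose that $S\sim\W_p(n,\Sigma)$ with $\Sigma>0$ and $n>(p-1)/2$. Write
$S=(S_{ij})$ and $\Sigma=(\Sigma_{ij})$ in block form, with diagonal blocks of
orders $p_1,\ldots,p_m$. Then
\begin{equation}\label{eq:wpi}
 \E\prod_{j=1}^m\det(S_{jj})^{\nu_j}\geq\prod_{j=1}^m\E\det(S_{jj})^{\nu_j}
 \quad(\nu_1,\ldots,\nu_m\geq0).
\end{equation}
\end{conjecture}

All matrices below are real, and $A>0$ and $A\geq0$ denote positive
definiteness and semidefiniteness. Zeroth powers and empty determinants equal
one. For $\Sigma\geq0$ and $n\geq(p-1)/2$, the Wishart law $\W_p(n,\Sigma)$
has $2n$ degrees of freedom and is defined by
\begin{equation}\label{eq:laplace}
 \E e^{-\tr(\Theta S)}=\det(I_p+2\Sigma\Theta)^{-n}\quad(\Theta\geq0).
\end{equation}

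The case $m=2$ was obtained in \cite[Corollary~3.4]{GOR2025} from a
hypergeometric formula for the joint moment. The full conjecture, with its
equality cases, was proved by Zhao~\cite[Theorem~12.1]{Zhao1}, who
differentiates noncentral Wishart expectations, and by Wang~\cite{Wang}, who
combines total positivity of the eigenvalue density with optional sampling for
Wishart diffusions. Zhao~\cite[Corollary~3.2]{Zhao2} gave a further proof by
covariance interpolation, which for two blocks draws on Royen's proof of the
Gaussian correlation inequality~\cite{Royen}. We give a new proof of the
result in the form established by Wang.

\begin{theorem}[{\cite[Theorem~1]{Wang}}]\label{thm:main}
Inequality~\eqref{eq:wpi} holds for every $\Sigma\geq0$ and every
$n\geq(p-1)/2$. Provided that $\Sigma_{jj}>0$ for each $j$ with $\nu_j>0$, it
is an equality exactly when $\Sigma_{ij}=0$ for all $i\ne j$ such that
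$\nu_i\nu_j\neq0$.
\end{theorem}

Our main step is a deletion principle (Proposition~\ref{prop:deletion}): the
ratio of the two sides of~\eqref{eq:wpi} cannot increase on passing to a
principal submatrix. Deleting all indices gives the inequality, and deleting
all but two reduces the equality cases to $p=2$.

The reason for this principle is geometric. The minors are squared volumes of
parallelepipeds, and removing one edge divides a volume by a height. When that
edge moves orthogonally to its base, every other volume varies as a multiple of
the distance to a fixed subspace. For $m\geq3$, at least two directions of
motion are orthogonal to each of these subspaces, which makes the logarithms of
the distances subharmonic. The product of their powers therefore grows on
average with the height.

Several ingredients come from earlier work. Logarithmic subharmonicity was
used for the complex Gaussian product inequality by Barthe and
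Cordero-Erausquin~\cite{BCE}. Its use for Wishart minors, the critical role of
dimension two and the separate treatment of $m=2$ by a shifted Gaussian row are
taken from~\cite{Wang}. Our contribution is the deletion of single indices,
together with a choice of coordinates in which the ordinary Laplacian suffices
even when $2n$ is not an integer. No result of these papers is assumed.

Section~\ref{sec:deletion} reduces the deletion principle to a covariance
inequality, and Section~\ref{sec:comparisons} proves the comparisons that it
requires. The proofs are completed in Section~\ref{sec:wishart}.

\section{Bartlett coordinates and successive deletion}\label{sec:deletion}

Let $n\geq(p-1)/2$, and let $e_1,\ldots,e_p$ be the standard basis of $\R^p$.
Let $T=(t_{ik})$ be an upper triangular $p\times p$ matrix with independent
entries such that
\[
 t_{ik}\sim N(0,1)\ (i<k),\qquad t_{ii}\geq0,\qquad
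 t_{ii}^2\sim\chi^2_{2n-i+1},
\]
where $\chi_0^2$ is the point mass at zero. Thus $t_{ii}>0$ almost surely for
$i<p$. Every function integrated below has polynomial growth in the entries of
$T$, so all expectations are finite.

\begin{lemma}[Bartlett's decomposition]\label{lem:bartlett}
If $V$ is a $p\times p$ matrix with $V^\top V=\Sigma$, then
$(TV)^\top(TV)\sim\W_p(n,\Sigma)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:bartlett}]
For $V=I_p$ and real $n>(p-1)/2$, the Wishart density is proportional to
$\det(S)^{n-(p+1)/2}e^{-\tr S/2}$. The substitution $S=T^\top T$ has Jacobian
$2^p\prod_it_{ii}^{p-i+1}$ and turns it into the density of $T$; see
\cite[Theorems~2.1.9 and~3.2.14]{Muirhead}. The endpoint follows on letting
$n\downarrow(p-1)/2$ in~\eqref{eq:laplace}, and general $V$ on replacing
$\Theta$ by $V\Theta V^\top$.
\end{proof}

We take $S=(TV)^\top(TV)$ from now on. If $V_j$ denotes the $j$th block of
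columns of $V$, then $\det S_{jj}$ is the Gram determinant of the columns of
$TV_j$. For arbitrary vectors, Gram determinants obey the base-times-height
formula
\begin{equation}\label{eq:gram}
 \Gram(y_1,\ldots,y_l)=\Gram(y_1,\ldots,y_{l-1})
 \dist\bigl(y_l,\Span(y_1,\ldots,y_{l-1})\bigr)^2.
\end{equation}

\subsection{The deletion principle}
For the rest of this section, assume that
\begin{equation}\label{eq:standing}
 m\geq2,\qquad \nu_j>0\ \text{ and }\ \Sigma_{jj}>0\quad(j=1,\ldots,m).
\end{equation}
By~\eqref{eq:laplace}, a principal submatrix of $S$ is Wishart with shape $n$
and covariance the matching submatrix of $\Sigma$. Since $p_j\leq p-1\leq2n$,
Lemma~\ref{lem:bartlett} in dimension $p_j$ shows that $S_{jj}>0$ almost
surely. For $J\subseteq[p]=\{1,\ldots,p\}$, let $D_j(J)$ be the principal minor
of $S$ on those indices of $J$ that belong to block $j$, and put
\[
 \Lambda(J)=\frac{\E\prod_{j=1}^mD_j(J)^{\nu_j}}
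                 {\prod_{j=1}^m\E D_j(J)^{\nu_j}}.
\]

\begin{proposition}[Deletion principle]\label{prop:deletion}
Under~\eqref{eq:standing}, we have $\Lambda(J')\leq\Lambda(J)$ whenever
$J'\subseteq J\subseteq[p]$.
\end{proposition}

\subsection{Reduction to a covariance inequality}
Consider the deletion of the index $r=p_1$. Let $A$ be the leading principal
submatrix of $S$ of order $r-1$, and let
$W=\prod_{j=2}^m\det(S_{jj})^{\nu_j}$.

\begin{lemma}\label{lem:height}
For each $k\in\{r,\ldots,p\}$, the matrix $V$ can be chosen so that $A$ depends
only on the first $r-1$ columns of $T$ and, for a constant $\kappa>0$,
\[
 \det S_{11}=\kappa R\det A\quad\text{a.s.},\qquad
 R=t_{rk}^2+\cdots+t_{kk}^2.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:height}]
A QR factorization of $\Sigma^{1/2}$ gives an upper triangular $U=(u_{il})$
with $U^\top U=\Sigma$, and $u_{11}\cdots u_{rr}\ne0$ because $\Sigma_{11}>0$.
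Obtain $V$ by exchanging rows $r$ and $k$ of $U$. Its first $r-1$ columns form
a basis of $H=\Span(e_1,\ldots,e_{r-1})$, which proves the assertion about $A$.
Its $r$th column lies in $u_{rr}e_k+H$. Since $TH=H$ almost surely and
$\dist(Te_k,H)^2=R$, formula~\eqref{eq:gram} gives the identity with
$\kappa=u_{rr}^2$.
\end{proof}

In particular, $R$ and $A$ are independent, so that
\[
 \frac{\Lambda([p])}{\Lambda([p]\setminus\{r\})}
 =\frac{\E[R^{\nu_1}\det(A)^{\nu_1}W]}
       {\E R^{\nu_1}\,\E[\det(A)^{\nu_1}W]}.
\]
Let $\E'$ denote integration over a set of entries of $T$, the others being
held fixed. Suppose that this set contains $t_{rk},\ldots,t_{kk}$ and no entry
of the first $r-1$ columns. The last ratio is then at least one as soon as
\begin{equation}\label{eq:cov}
 \E'[R^{\nu_1}W]\geq\E'R^{\nu_1}\,\E'W.
\end{equation}
Indeed, $\E'R^{\nu_1}=\E R^{\nu_1}$, so we may multiply~\eqref{eq:cov} by
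$\det(A)^{\nu_1}$ and integrate over the remaining entries.

\section{Subharmonicity and moment comparisons}\label{sec:comparisons}

We shall obtain~\eqref{eq:cov} from the following classical inequality
(see~\cite{EPW}).

\begin{lemma}[Chebyshev's inequality]\label{lem:chebyshev}
Let $f$ and $h$ be nondecreasing functions of a real random variable $X$, or
coordinatewise nondecreasing functions of two independent real random
variables. If they are square integrable, their covariance is nonnegative. In
the first case, it is positive if $f$ is strictly increasing and $h(X)$ is not
almost surely constant.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:chebyshev}]
For one variable, both assertions follow from
\[
 2\Cov(f(X),h(X))=\E\bigl[(f(X)-f(X'))(h(X)-h(X'))\bigr],
\]
where $X'$ is an independent copy of $X$. For two variables, apply this in the
first variable, and then to the two partial expectations, which are
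nondecreasing in the second.
\end{proof}

The required monotonicity is supplied by the next lemma when $m\geq3$.

\begin{lemma}[Spherical means]\label{lem:sphere}
Let $K$ and $L_2,\ldots,L_m$ be linear subspaces of $\R^p$ with
$\dim K\geq\dim L_j+2$ for all $j$. For $a_j\in\R^p$, $b_j\in\R$,
$\varepsilon_j\geq0$ and $\nu_j>0$, the mean of
\[
 F(x)=\prod_{j=2}^m
 \bigl\{\dist(a_j+b_jx,L_j)^2+\varepsilon_j\bigr\}^{\nu_j}
\]
over the sphere $\{x\in K:|x|=s\}$ is nondecreasing in $s\geq0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sphere}]
By continuity, we may assume that every $\varepsilon_j$ is positive. All
derivatives are taken within $K$. Each expression in braces has the form
$q(x)=|P(a+bx)|^2+\varepsilon$, where $P$ is the orthogonal projection onto
$L^\perp$. Its gradient is the projection of $2bP(a+bx)$ onto $K$. Since
$\dim(K\cap L^\perp)\geq2$, there is an orthonormal basis $(u_i)$ of $K$ with
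$Pu_1=u_1$ and $Pu_2=u_2$. Hence
\[
 |\nabla q|^2\leq4b^2q,\qquad \Delta q=2b^2\sum_i|Pu_i|^2\geq4b^2,
\]
and $\Delta\log q=(q\Delta q-|\nabla q|^2)/q^2\geq0$. It follows that
\[
 \Delta F=F\,(\Delta\log F+|\nabla\log F|^2)\geq0.
\]
By the divergence theorem, the derivative of the spherical mean equals
$s/\dim K$ times the mean of $\Delta F$ over the ball of radius $s$.
\end{proof}

When $m=2$, only one determinant has to be compared. The comparison below is a
special case of Anderson's inequality~\cite{Anderson} and appears in
\cite[Lemma~5.2]{Wang}; we prove it directly.

\begin{lemma}\label{lem:row}
Let $M\geq0$ have order $d$, let $g$ be a centered Gaussian vector in $\R^d$,
and let $v\in\R^d$ and $\nu>0$. Then
$\E\det(M+(g+tv)(g+tv)^\top)^\nu$ is nondecreasing in $t\geq0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:row}]
We have $\det(M+ww^\top)=\det M+w^\top\adj(M)w$ and $\adj(M)\geq0$. Write
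$\adj(M)=B^\top B$. After multiplying $B$ on the left by an orthogonal matrix,
we may assume that the coordinates $\gamma_i$ of $Bg$ are independent. With
$z=Bv$, the determinant equals $\det M+\sum_i(\gamma_i+tz_i)^2$. Under a
centered normal law, degenerate or not, the mass of an interval of fixed length
does not increase as its midpoint moves away from zero. Thus each of the
independent summands $(\gamma_i+tz_i)^2$ is stochastically nondecreasing in
$t$, and so is their sum.
\end{proof}

\section{The Wishart product inequality}\label{sec:wishart}

\begin{proof}[Proof of Proposition~\ref{prop:deletion}]
It is enough to delete one index from $J$. If $J$ meets only one block, both
ratios equal one. Otherwise, pass to the principal submatrix on $J$ and drop
the empty blocks. This preserves~\eqref{eq:standing} and the condition on $n$.
After relabeling, $J=[p]$ and the deleted index is $r=p_1$. It remains to
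prove~\eqref{eq:cov} for one choice of $k$ and $\E'$.

Suppose first that $m\geq3$. Take $k=p$, let $\E'$ integrate over
$t_{rp},\ldots,t_{pp}$, and put
\[
 K=\Span(e_r,\ldots,e_{p-1}),\qquad x=\sum_{i=r}^{p-1}t_{ip}e_i,\qquad
 \rho=t_{pp}.
\]
Then $x$ is standard Gaussian in $K$ and independent of $\rho$, and
$R=|x|^2+\rho^2$.

Fix $j\geq2$. Multiplying $V_j$ on the right by an orthogonal matrix leaves
$\det S_{jj}$ unchanged, so we may assume that its last row is
$(0,\ldots,0,b_j)$. The first $p_j-1$ columns of $TV_j$ are then combinations
of the first $p-1$ columns of $T$. They are therefore fixed and orthogonal to
$e_p$. Let $L_j$ be their span and $c_j\geq0$ their Gram determinant. The last
column of $TV_j$ is $a_j+b_j(x+\rho e_p)$, where $a_j$ is also fixed and
orthogonal to $e_p$. By~\eqref{eq:gram},
\begin{equation}\label{eq:distance}
 \det S_{jj}=c_j\bigl\{\dist(a_j+b_jx,L_j)^2+b_j^2\rho^2\bigr\}.
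\end{equation}
Since there is a block other than $1$ and $j$,
\[
 \dim K-\dim L_j\geq(p-p_1)-(p_j-1)\geq2.
\]

Let $h(s,\rho)$ be the mean of $W$ over the sphere $|x|=s$ in $K$. It is
nondecreasing in $s$ by Lemma~\ref{lem:sphere} and in $\rho\geq0$
by~\eqref{eq:distance}. The direction of $x$ is uniform and independent of
$(|x|,\rho)$. Lemma~\ref{lem:chebyshev}, applied to $|x|$ and $\rho$, therefore
gives
\[
 \E'[R^{\nu_1}W]=\E'\bigl[(|x|^2+\rho^2)^{\nu_1}h(|x|,\rho)\bigr]
 \geq\E'R^{\nu_1}\,\E'W.
\]

Suppose now that $m=2$. Take $k=r$, so that $R=t_{rr}^2$, and let $\E'$
integrate over $t_{rr},\ldots,t_{rp}$. The $r$th row of $TV_2$ is
$(g+t_{rr}v)^\top$, where $v^\top$ is the $r$th row of $V_2$ and $g$ is a
centered Gaussian vector independent of $t_{rr}$. The other rows are fixed, so
\[
 S_{22}=M+(g+t_{rr}v)(g+t_{rr}v)^\top
\]
with $M\geq0$ fixed. By Lemma~\ref{lem:row}, the mean of $W$ over $g$ is
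nondecreasing in $t_{rr}$, and Lemma~\ref{lem:chebyshev}
gives~\eqref{eq:cov}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Discard the blocks with $\nu_j=0$ by passing to a principal submatrix. With
fewer than two blocks left, \eqref{eq:wpi} is an identity and the criterion for
equality is vacuous. If a remaining $\Sigma_{jj}=V_j^\top V_j$ is singular, the
columns of $TV_j$ are dependent and~\eqref{eq:wpi} reads $0\geq0$. We may thus
assume~\eqref{eq:standing}. Proposition~\ref{prop:deletion} gives
$\Lambda([p])\geq\Lambda(\varnothing)=1$, which is~\eqref{eq:wpi}.

If $\Sigma$ is block diagonal, then~\eqref{eq:laplace} factors for block
diagonal $\Theta$. The matrices $S_{jj}$ are independent, and equality holds.

Otherwise, $\Sigma$ has a nonzero entry whose indices $i$ and $l$ lie in
different blocks. As $\Lambda([p])\geq\Lambda(\{i,l\})$, it suffices to prove
strict inequality for $p=m=2$ and nondiagonal $\Sigma$. Rescaling the two
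coordinates does not change $\Lambda$, so we may take
\[
 V=\begin{bmatrix}1&\sigma\\0&\tau\end{bmatrix},\qquad
 S_{11}=t_{11}^2,\qquad
 S_{22}=(\sigma t_{11}+\tau t_{12})^2+\tau^2t_{22}^2,
\]
with $\sigma\ne0$. The function
$h(t)=\E\{(\sigma t+\tau t_{12})^2+\tau^2t_{22}^2\}^{\nu_2}$ is nondecreasing
on $[0,\infty)$, by Lemma~\ref{lem:row} with $t_{22}$ fixed. It is unbounded,
since the symmetry of $t_{12}$ gives $h(t)\geq\frac12|\sigma t|^{2\nu_2}$. As
$t_{11}$ has a positive density on $(0,\infty)$, the variable $h(t_{11})$ is
not almost surely constant. Lemma~\ref{lem:chebyshev} now yields
\[
 \Cov(S_{11}^{\nu_1},S_{22}^{\nu_2})
 =\Cov\bigl(t_{11}^{2\nu_1},h(t_{11})\bigr)>0.\qedhere
\]
\end{proof}

\section*{Discussion}

Two features account for the brevity of the argument. First, the quotient
$\det S_{11}/\det A$ is a scalar independent of $A$. Chebyshev's inequality
thus replaces the Loewner monotonicity, Haar averaging and spectral association
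used in~\cite{Wang}. Second, for $m\geq3$ the shape enters the comparison only
through $\rho$, in which~\eqref{eq:distance} is visibly monotone. No noncentral
Wishart law, diffusion or interpolation is needed, and the endpoint $2n=p-1$ is
just the case $\rho=0$.

Proposition~\ref{prop:deletion} also quantifies~\eqref{eq:wpi}. The ratio of
its two sides is at least the corresponding ratio for any two of the blocks,
which was computed in~\cite{GOR2025} for $\Sigma>0$.

The deletion principle does not extend to every discrete shape below
$(p-1)/2$, as a variant of an example in~\cite{Wang} shows. Take $n=1/2$, three
scalar blocks, unit exponents and a correlation matrix $(\sigma_{ij})$. Then
\[
 \Lambda(\{1,2,3\})-\Lambda(\{2,3\})
 =2\sigma_{12}^2+2\sigma_{13}^2+8\sigma_{12}\sigma_{13}\sigma_{23},
\]
which equals $-1/8$ for $\sigma_{12}=-\sigma_{13}=1/4$ and $\sigma_{23}=3/4$.
These shapes lie outside Theorem~\ref{thm:main}. Inequality~\eqref{eq:wpi} is
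obtained for them in \cite[Theorem~2]{Wang} from the Gaussian product
inequality of Ouimet and Greaves~\cite{OG}.

\section*{Declaration on the use of artificial intelligence}
The argument and the text of this paper were produced by an AI system.

\end{document}
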